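\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[3]

\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\T}{\mathbb T}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\vn}{\mathbf n}
\newcommand{\vt}{\mathbf t}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Large Solutions of an Immersed Boundary Problem]{Large Solutions of the Stokes Immersed Boundary Problem with Bending and Stretching Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

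\begin{abstract}
We consider a closed elastic string with bending and stretching energy moving in a 2-D Stokes flow. Global solutions were known near an evenly parametrized circle. We prove that every embedded string of finite energy, well-stretched or not, generates a solution which is smooth for positive times, and that exactly one of two things happens: the string approaches self-contact, or the solution is global and converges to an equilibrium. Up to an explicit energy threshold, determined by the optimal drop of Bucur and Henrot, the solution is global and converges exponentially to a circle. The constant in this threshold is optimal: with any larger constant, some smooth strings approach self-contact. Whether contact can be reached in finite time is left open.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Presentation of the Problem}
This paper treats the motion of a closed string which resists both bending and stretching, is immersed in a 2-D Stokes flow, and starts far from equilibrium.

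We identify $\mathbb R^2$ with $\mathbb C$ and put $\T=\mathbb R/2\pi\mathbb Z$. The string is a Jordan curve $\Gamma$, parametrized counterclockwise by a map $X(s,t)$ of the material coordinate $s\in\T$. We write $\sigma$ for arc length, $\vt$ for the unit tangent, $\vn=i\vt$ for the inward normal and $\kappa$ for the curvature. The length and the enclosed area are $L(\Gamma)$ and $A(\Gamma)$. For a constant surface tension $\lambda\ge0$, the free energy is
\begin{equation}\label{eq:E}
E(X)=B(\Gamma)+\lambda L(\Gamma)+\frac12\int_\T|X_s|^2ds,\qquad B(\Gamma)=\frac12\int_\Gamma\kappa^2d\sigma .
\end{equation}
Its variation gives the force density
\[
\mathbf F=|X_s|\Big(\lambda\kappa-\kappa_{\sigma\sigma}-\frac12\kappa^3\Big)\vn+X_{ss}.
\]
In the immersed boundary formulation of Peskin \cite{Pe}, the velocity $u$ is the decaying solution of
\[
-\Delta u+\nabla p=\int_\T\mathbf F(s,t)\,\delta(x-X(s,t))\,ds,\qquad \operatorname{div}u=0,
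\]
and the string moves with the fluid. In terms of the Stokeslet $G(x)=\frac1{4\pi}\big(-\ln|x|\,Id+\frac{x\otimes x}{|x|^2}\big)$, the problem reads
\begin{equation}\label{eq:main}
X_t(s,t)=\int_\T G\big(X(s,t)-X(s',t)\big)\mathbf F(s',t)\,ds'.
\end{equation}

\subsection{Related Results}
Equation \eqref{eq:main} was studied by Li \cite{Li}. He obtained local well-posedness when the tangent angle is in $H^{5/2}$ and $|X_s|$ is positive and in $H^{3/2}$. For small perturbations of an evenly parametrized circle in these norms, he proved global existence and exponential convergence. We know of no global result for \eqref{eq:main} away from the circle.

For a string with stretching energy only, the theory begins with Lin-Tong \cite{LT} and Mori-Rodenberg-Spirn \cite{MRS}. It has since reached critical spaces and nonlinear tension laws \cite{GMS,CN,CS,GH,CHN}. The global results there need smallness or a geometric restriction, such as the angle condition of Tong-Wei \cite{TW}. For a straight string which moves only along itself, Tong \cite{To} constructed global solutions in the energy class, and proved uniqueness when the logarithm of the stretching lies in $L^\infty\cap H^{1/2}$. Our estimates of the stretching function adapt his pointwise bounds and dissipation identities to a curved string coupled to bending.

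For inextensible strings with bending energy, Garc\'ia-Ju\'arez-Kuo-Mori \cite{GKM} proved local well-posedness for a closed interface in 2-D Stokes flow, and Ohm \cite{Oh} proved global well-posedness for a nonlocal model of a filament. For a beam which moves transversally above a rigid wall, contact in finite time was excluded by Grandmont-Hillairet \cite{GrH} and, without damping, by Liu \cite{Liu}.

On the geometric side, Bucur-Henrot \cite{BH} and Ferone-Kawohl-Nitsch \cite{FKN} showed that the circle minimizes $B\sqrt A$ among Jordan curves. The proof in \cite{BH} goes through an optimal drop. Hauser-Scharrer-West \cite{HSW} used the energy of two such drops as a barrier that keeps the area-constrained elastic flow embedded, and proved convergence to a critical point below it. The same barrier appears in Theorem \ref{thm:circle}.

\subsection{Main Results}
By a \emph{string} we mean a map $X=z\circ\al$ of the following form. The function $z\in H^2(\T)$ parametrizes a Jordan curve counterclockwise with constant speed $\fs=L/2\pi$, and $\al\in H^1_{loc}(\mathbb R)$ is nondecreasing with $\al(s+2\pi)=\al(s)+2\pi$. These are the embedded configurations of finite energy. The \emph{stretching function} $J=|X_s|$ may vanish or be unbounded. A string is \emph{regular} if it is smooth and $J>0$. Its chord-arc constant is
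\[
\beta(X)=\inf_{\al\ne\al'}\frac{|z(\al)-z(\al')|}{\fs\,|e^{i\al}-e^{i\al'}|}>0 .
\]
It depends only on the curve. Under a bound on the energy, $\beta\to0$ means that two points which are far apart along the curve come together.

A \emph{solution} on $[0,T)$ is a family of strings $X\in C([0,T);H^1(\T))$ which is smooth, regular and satisfies \eqref{eq:main} for $t>0$, and for which $z(t)\to z(0)$ in $H^2$ as $t\to0$, with a suitable origin of the arc-length coordinate. An \emph{equilibrium} is a regular string for which $J$ and $\kappa_{\sigma\sigma}+\frac12\kappa^3-(\lambda+\fs)\kappa$ are constant.

\begin{theorem}[Existence up to self-contact]\label{thm:exist}
Every string $X_0$ is the initial value of a solution on an interval $[0,T^*)$ such that
\[
T^*=\infty\qquad\text{or}\qquad\lim_{t\to T^*}\beta(X(t))=0 .
\]
The time $T^*$ has a positive lower bound depending only on $\lambda$ and on upper bounds for $E(X_0)$ and $1/\beta(X_0)$.

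If $\log|X_{0s}|\in L^\infty\cap H^{1/2}(\T)$, there is exactly one such solution for which $\log|X_s|$ stays bounded in $L^\infty\cap H^{1/2}$ as $t\to0$.
\end{theorem}

Thus, as long as the string stays away from itself, the curvature and the tension cannot blow up and material points cannot collide, whatever the size of the data.

\begin{theorem}[Contact or convergence]\label{thm:dich}
Every solution as in Theorem \ref{thm:exist} satisfies exactly one of the following.
\begin{itemize}
\item[(a)] $\beta(X(t))\to0$ as $t\to T^*$.
\item[(b)] $T^*=\infty$, and $X(t)$ converges in $C^\infty(\T)$ to an equilibrium as $t\to\infty$.
\end{itemize}
If the limit in {\rm(b)} is a circle, the convergence is exponential in every $C^k$ norm.
\end{theorem}

A \emph{drop} is a positively oriented Jordan curve whose tangent angle belongs to $H^1(0,L)$ and increases by $\pi$ from one end to the other, so that it has one outward cusp. We use the following result of Bucur-Henrot \cite[Section 3]{BH}: \emph{the functional $B+A$ has a minimizer among drops, this minimizer is symmetric about the tangent line at its cusp, and the minimum is larger than $\pi$.} By scaling, the same drop minimizes
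\[
I=B\sqrt A .
\]
Let $m_0$ be the minimum of $I$ among drops, and put $m_*=2^{3/2}m_0$. This is the value of $I$ for two equal optimal drops joined at their cusps. The circle has $I=\pi^{3/2}$, and the result just quoted gives $m_*>\pi^{3/2}$. Numerically $m_*\approx11.0$, which is almost $2\pi^{3/2}$; no proof below uses this value.

\begin{theorem}[Global existence and exponential convergence to a circle]\label{thm:circle}
Let $X_0$ be a string enclosing the area $\fa$, and assume
\begin{equation}\label{eq:thr}
E(X_0)\le\frac{m_*}{\sqrt\fa}+2\lambda\sqrt{\pi\fa}+\fa .
\end{equation}
Then $T^*=\infty$, and $X(t)$ converges exponentially, in every $C^k$ norm, to an evenly parametrized circle.
\end{theorem}

The energy of the evenly parametrized circle is the right-hand side of \eqref{eq:thr} with $\pi^{3/2}$ in place of $m_*$. No norm stronger than the energy is restricted.

\begin{theorem}[Optimality of the constant]\label{thm:sharp}
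Let $\lambda\ge0$ and $m>m_*$. For every sufficiently small $\fa>0$ there is a regular, evenly parametrized string $X_0$ which encloses the area $\fa$, satisfies $E(X_0)\le m/\sqrt\fa$, and whose solution satisfies alternative {\rm(a)} of Theorem \ref{thm:dich}.
\end{theorem}

\begin{remark}
Theorem \ref{thm:sharp} shows that the uniform chord-arc bound and the convergence proved in \cite{Li} do not extend to all data, and that $m_*$ cannot be replaced by a larger constant in \eqref{eq:thr}. It does not say whether the contact takes place in finite or in infinite time. We have not been able to decide whether $T^*<\infty$ is possible.
\end{remark}

The energy is subcritical for the shape of the string but supercritical for its stretching. The main point of the analysis is that, away from contact, the dissipation controls the whole internal stress in $L^2_tH^{1/2}$. This makes the estimate of the tangent angle in $H^2$ linear. The stretching function then solves Tong's equation up to a forcing term which is good enough for his identities.

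Section 2 derives the contour dynamic system, and Section 3 contains the a priori estimates. Theorem \ref{thm:exist} is proved in Section 4, Theorem \ref{thm:dich} in Section 5, and Theorems \ref{thm:circle} and \ref{thm:sharp} in Section 6. Section 7 comments on more general energies. The appendix proves the two isoperimetric inequalities used in Section 6.

\section{Reformulation of the Problem}
In this section we rewrite \eqref{eq:main} as a system for the tangent angle and the stretching function, and extract its leading terms in the manner of \cite{HLS,Li}.

\subsection{The arc-length coordinate and the material coordinate}
Write $X(s,t)=z(\al(s,t),t)$ and $z_\al=\fs e^{i\theta}$. Then $\al_s=J/\fs$ and $X_s=Je^{i\theta}$. We regard $\theta$, $J$ and the velocity $u$ of the string all as functions of $\al$. Thus
\begin{equation}\label{eq:ds}
ds=\frac{\fs}{J}\,d\al,\qquad \fs=2\pi\Big(\int_\T\frac{d\al}{J}\Big)^{-1},\qquad \kappa=\frac{\theta_\al}\fs,\qquad\kappa_\sigma=\frac{\theta_{\al\al}}{\fs^2}.
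\end{equation}
Differentiating $X_t=u$ in $s$ gives
\begin{equation}\label{eq:lag}
\pa_t\big|_s(\log J+i\theta)=\omega:=\fs^{-1}e^{-i\theta}u_\al .
\end{equation}
Let $b=\pa_t|_s\al$. Then $b_\al=\Rea\omega-\fs_t/\fs$, and we move the origin of the coordinate $\al$ so that $b$ has mean zero. We obtain the contour dynamic system
\begin{equation}\label{eq:sys}
\theta_t+b\theta_\al=\Ima\omega,\qquad J_t+bJ_\al=J\Rea\omega,\qquad b=\pa_\al^{-1}\Rea\omega .
\end{equation}
Here $\pa_\al^{-1}$ subtracts the mean and then takes the primitive of mean zero.

\subsection{Velocity of the string}
A direct computation shows that $\mathbf F\,ds=V_\al\,d\al$, where
\[
V=e^{i\theta}W,\qquad W=\lambda+J-\tfrac12\kappa^2-i\kappa_\sigma .
\]
Let $\cH$ be the Hilbert transform on $\T$ and $\Lambda=\cH\pa_\al$. With a prime denoting evaluation at $\al'$,
\begin{equation}\label{eq:Lam}
\Lambda f(\al)=\frac1{4\pi}\,\mathrm{p.v.}\!\int_\T\frac{f-f'}{\sin^2\frac{\al-\al'}2}\,d\al'.
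\end{equation}
Define
\[
q(\al,\al')=\frac{z(\al)-z(\al')}{\fs(e^{i\al}-e^{i\al'})},\qquad\text{so that }\min|q|=\beta .
\]
In complex notation $4\pi G(x)f=-\ln|x|\,f+\frac12f+\frac{x}{2\bar x}\bar f$. Since $V_\al$ has mean zero, it follows that
\begin{equation}\label{eq:u}
u=-\frac14\cH V+\cK V,\qquad
\cK V=-\frac1{4\pi}\int_\T\Big(\ln|q|\,V_\al'+\frac{e^{i(\al+\al')}q}{2\bar q}\,\overline{V_\al'}\Big)d\al'.
\end{equation}
Hence $\omega=-\frac1{4\fs}\Lambda W+R$ with
\[
R=\fs^{-1}e^{-i\theta}\Big(-\frac14[\Lambda,e^{i\theta}]W+\pa_\al\cK V\Big).
\]
Put $g=\frac1{8\fs}\Lambda(\kappa^2)+\Rea R$ and $\tilde b=\pa_\al^{-1}g$. Then
\begin{equation}\label{eq:split}
\Ima\omega=\frac{\Lambda\theta_{\al\al}}{4\fs^3}+\Ima R,\qquad
\Rea\omega=-\frac{\Lambda J}{4\fs}+g,\qquad b=-\frac{\cH J}{4\fs}+\tilde b .
\end{equation}

\subsection{Energy dissipation}
Smooth solutions conserve the enclosed area. Since $\mathbf F$ is the negative variation of $E$, they also satisfy the identity (see \cite[Lemma 2.1]{Li})
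\begin{equation}\label{eq:diss}
\frac{d}{dt}E=-D,\qquad D:=\int_\T u\cdot V_\al\,d\al=\int_{\mathbb R^2}|\nabla u|^2dx .
\end{equation}

\section{A Priori Estimates}
In this section we bound all derivatives of a solution at positive times in terms of its energy and its chord-arc constant.

\subsection{Preliminaries}
We write $\|f\|_r^2=\sum_k\max(1,|k|)^{2r}|\hat f_k|^2$ for the $H^r$ norm in the variable $\al$, and $|f|_r$ for the homogeneous seminorm. For the multivalued function $\theta$ we set $\|\theta\|_r=\|\theta_\al\|_{r-1}\ge1$. We use the standard inequalities
\begin{align}
\|f_1f_2\|_r&\lesssim\|f_1\|_a\|f_2\|_r\qquad(a>\tfrac12,\ |r|\le a),\label{eq:P1}\\
\|f_1f_2\|_r&\lesssim\|f_1\|_{3/4}\|f_2\|_r+\|f_1\|_{r+3/4}\|f_2\|_0\qquad(r\ge0),\label{eq:P2}\\
\|f_1f_2\|_0&\le\|\hat f_1\|_{\ell^1}\|f_2\|_0,\qquad\|f_1f_2\|_{-1/2}\lesssim\|f_1\|_0\|f_2\|_{1/4},\label{eq:P3}
\end{align}
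together with $\|f\|_{L^\infty}\le\|\hat f\|_{\ell^1}\lesssim\min\big(\|f\|_{3/4},\|f\|_0^{2/3}\|f\|_{3/2}^{1/3}\big)$ and Moser's estimates for products and compositions. Since $||k|-|l||\le|k-l|$, the commutator $[\Lambda,f_1]f_2$ obeys the same bounds \eqref{eq:P1}--\eqref{eq:P3} as the product $f_{1\al}f_2$. For $J>0$ and real $f$, the pointwise identity of C\'ordoba-C\'ordoba \cite{CC}, which is immediate from \eqref{eq:Lam}, gives
\begin{equation}\label{eq:CC}
\int_\T Jf\Lambda f\,d\al\ge2\pi(\min J)|f|_{1/2}^2+\frac12\int_\T f^2\Lambda J\,d\al .
\end{equation}

\begin{lemma}\label{lem:K}
Assume $\|\theta\|_1\le M$ and $\min|q|\ge1/M$. Then $\|e^{i\theta}\|_r\lesssim\|\theta\|_r$ for $r\ge1$, and
\[
\|\cK V\|_a\lesssim\|\theta\|_{a-c+1/2}\|V\|_c\qquad\text{for }a\ge0,\ c\le1,\ a-c\ge\tfrac12 .
\]
For $a-c=\frac12$, the operator $\cK:H^c\to H^a$ is a Lipschitz function of $\theta-\al\in H^1$ on this set.
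\end{lemma}
\begin{proof}
The first bound is Moser's estimate. Write $z/\fs=\sum c_ke^{ik\al}$, so that $ikc_k$ is the $k$-th Fourier coefficient of $e^{i\theta}$. The quotient $(e^{ik\al}-e^{ik\al'})/(e^{i\al}-e^{i\al'})$ is, up to sign, a sum of $|k|$ distinct exponentials $e^{i(j\al+j'\al')}$ with $j+j'=k-1$ and $|j|,|j'|\le|k|$. Different values of $k$ give orthogonal terms. Therefore, for $r\ge0$,
\[
\|q\|_{H^r(\T^2)}^2\lesssim\sum_k|k|^{2r+1}|c_k|^2\le\|e^{i\theta}\|_{r-1/2}^2 .
\]
The two kernels in \eqref{eq:u} are smooth functions of $(q,\al,\al')$ for $q\neq0$. By Moser's estimate, their $H^r(\T^2)$ norms are $\lesssim\|\theta\|_{r-1/2}$ for $r\ge\frac32$. They depend Lipschitz continuously on $q$ in the algebra $H^{3/2}(\T^2)$. Finally, a kernel in $H^{a+1-c}(\T^2)$ defines a Hilbert-Schmidt operator from $H^{c-1}$ to $H^a$.
\end{proof}

\subsection{Estimates of the error terms}
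Except in Lemma \ref{lem:high}, we consider in the rest of this section a smooth solution on $[0,T]$ with
\begin{equation}\label{eq:H}
T\le1,\qquad E\le M,\qquad\beta\ge1/M .
\end{equation}
Constants depend only on $M$ and $\lambda$. We have $B\ge\pi/\fs$, $\frac12\int J^2ds\ge\pi\fs^2$ and $\int J^2ds=\fs\int J\,d\al$. Together with \eqref{eq:ds}, this gives
\[
\fs+\fs^{-1}+\|\theta\|_1+\|J\|_{L^1}+\|J^{-1}\|_{L^1}+\|W\|_{-1}\lesssim1 .
\]
In particular, multiplication by $e^{\pm i\theta}$ is bounded on $H^r$ for $|r|\le1$. Put $N=(1+D)^{1/2}$. By \eqref{eq:diss}, $\int_0^TN^2dt\lesssim1$.

\begin{lemma}\label{lem:coer}
It holds that $\|W\|_{1/2}+\|\theta\|_{5/2}+\|J\|_{1/2}+\|u\|_{1/2}+\|\omega\|_{-1/2}+\|b\|_{1/2}\lesssim N$.
\end{lemma}
\begin{proof}
By \eqref{eq:u}, \eqref{eq:diss} and Lemma \ref{lem:K},
\[
\frac\pi2|V|_{1/2}^2=D-\int_\T\cK V\cdot V_\al\,d\al\le D+C\|\cK V\|_{3/4}\|V\|_{1/4}\le D+C\|V\|_{1/4}^2 .
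\]
Interpolating with $\|V\|_{-1}\lesssim1$ gives $\|V\|_{1/2}\lesssim N$, hence $\|W\|_{1/2}\lesssim N$. The imaginary part of $W$ gives $\|\theta\|_{5/2}\lesssim N$. Then $\|\kappa^2\|_{1/2}\lesssim\|\kappa\|_{3/4}^2\le\|\kappa\|_0\|\kappa\|_{3/2}\lesssim N$, and the real part of $W$ gives the bound on $J$. The other bounds follow from \eqref{eq:u}, \eqref{eq:lag} and \eqref{eq:sys}.
\end{proof}

\begin{lemma}\label{lem:err}
It holds that
\begin{gather*}
\|g\|_0\lesssim N,\qquad\|R\|_{1/2}+\|g\|_{1/2}\lesssim\|\theta\|_2N,\\
\|g\|_{L^\infty}\lesssim\|\theta\|_{7/4}\big(N+\|\theta\|_{11/4}\big).
\end{gather*}
\end{lemma}
\begin{proof}
Put $f=e^{i\theta}$. By interpolation, the Fourier coefficients of $f_\al$ and of $\kappa$ have $\ell^1$ norm $\lesssim N^{1/3}$, and $\|W\|_0+\|\kappa\|_1\lesssim N^{2/3}$. Hence $\|[\Lambda,f]W\|_0+\|\kappa^2\|_1\lesssim N$. Also $\|\cK V\|_1\lesssim N$. This is the first bound.

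The second bound follows from
\begin{gather*}
\|[\Lambda,f]W\|_{1/2}\lesssim\|f_\al\|_1\|W\|_{1/2},\qquad\|\cK V\|_{3/2}\lesssim\|\theta\|_{3/2}\|V\|_{1/2},\\
\|\kappa^2\|_{3/2}\lesssim\|\kappa\|_{L^\infty}\|\kappa\|_{3/2}.
\end{gather*}

For the third, we have $\|\cK V\|_{7/4}\lesssim\|\theta\|_{7/4}N$ and
\[
\|\kappa^2\|_{7/4}+\|[\Lambda,f]\kappa_\sigma\|_{3/4}\lesssim\|\theta\|_{7/4}\|\theta\|_{11/4}.
\]
It remains to treat the commutator acting on $\Rea W$, which contains $J$. Here taking the real part produces a cancellation. By \eqref{eq:Lam},
\[
\Rea\big(\bar f\,[\Lambda,f]\Rea W\big)=\frac1{4\pi}\int_\T\frac{1-\cos(\theta-\theta')}{\sin^2\frac{\al-\al'}2}\Rea W'\,d\al'.
\]
This is $\lesssim\|\theta_\al\|_{L^\infty}^2\|\Rea W\|_{L^1}\lesssim\|\theta\|_{7/4}N$.
\end{proof}

\subsection{Estimates of the tangent angle}
\begin{lemma}\label{lem:theta}
It holds that
\[
\sup_{0<t\le T}t\|\theta\|_2^2+\int_0^Tt\|\theta\|_{7/2}^2dt+\int_0^T\|g\|_{L^\infty}dt\lesssim1,
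\]
and $|\beta(X(t))-\beta(X(t'))|\lesssim|t-t'|^{1/8}$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:coer} and \ref{lem:err}, $\|\Ima R-b\theta_\al\|_{1/2}\lesssim\|\theta\|_2N$. Testing the first equation of \eqref{eq:sys} with $\pa_\al^4\theta$ and using \eqref{eq:split}, we find
\[
\frac d{dt}\|\theta\|_2^2+c\|\theta\|_{7/2}^2\lesssim N^2\|\theta\|_2^2 .
\]
Multiply by $t$, use $\|\theta\|_2\lesssim N$, and apply Gronwall's inequality. This bounds the first two terms. Next, $\|\theta\|_{7/4}\lesssim N^{1/2}$ and $\|\theta\|_{11/4}\lesssim N^{3/4}\|\theta\|_{7/2}^{1/4}$, so
\[
\|g\|_{L^\infty}\lesssim N^{3/2}+N^{5/4}\big(t^{1/2}\|\theta\|_{7/2}\big)^{1/4}t^{-1/8}.
\]
The right-hand side has a bounded integral, by H\"older's inequality with exponents $\frac85,8,4$.

Finally, $\|\theta_t\|_{-1}\lesssim N$. Interpolation with the $H^1$ bound gives $\|\theta(t)-\theta(t')\|_{L^\infty}\lesssim|t-t'|^{1/8}$, and $\beta$ is Lipschitz with respect to $\theta\in L^\infty$.
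\end{proof}

\subsection{Estimates of the stretching function}
For $g=0$ the equation for $J$ is the one in \cite{To}, and the bounds and identities of the next two lemmas go back to that paper.

\begin{lemma}\label{lem:Jpt}
For $0<t\le T$ we have
\[
e^{-C/t}\le J\le Ct^{-1/2},\qquad\|\log J(t)\|_{L^\infty}\le\|\log J(0)\|_{L^\infty}+C .
\]
\end{lemma}
\begin{proof}
Let $\overline J$ and $\underline J$ be the maximum and the minimum of $J$. At a maximum point, \eqref{eq:Lam} gives $\Lambda J\ge(2r\overline J-\|J\|_{L^1})/(\pi r^2)$ for $0<r\le\pi$. Taking $r=\|J\|_{L^1}/\overline J$ when this is at most $\pi$, we get $\Lambda J\ge c\overline J^2-C$.

At a minimum point, $-\Lambda J\geq0$. If $r:=\underline J\le1$, then \eqref{eq:Lam} and the Cauchy-Schwarz inequality give
\[
-\Lambda J\ge\frac1\pi\int_{r<|y|<\pi}\frac{J(\al+y)-\underline J}{y^2}\,dy\ge\frac{(2\log(\pi/r))^2}{\pi\|J^{-1}\|_{L^1}}-\frac2\pi .
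\]
By \eqref{eq:lag} and \eqref{eq:split}, the Lipschitz functions $y_1=\log\overline J$ and $y_2=-\log\underline J$ therefore satisfy, for almost every $t$,
\[
y_1'\le-ce^{2y_1}+C+\|g\|_{L^\infty},\qquad y_2'\le-c(y_2)_+^2+C+\|g\|_{L^\infty}.
\]
Subtract from $y_1$ and $y_2$ the function $\int_0^t(C+\|g\|_{L^\infty})$, which is bounded by Lemma \ref{lem:theta}, and compare with the resulting autonomous equations.
\end{proof}

\begin{lemma}\label{lem:JH}
Let $v=\log J$ and $Q=\int_\T(\pa_sv)^2ds=\fs^{-1}\int_\T J_\al^2J^{-1}d\al$. Then
\begin{equation}\label{eq:Q}
\frac{dQ}{dt}+c|J|_{3/2}^2\lesssim\|\theta\|_2^2N^2 .
\end{equation}
If in addition $\|v\|_{L^\infty}\le M$, then
\begin{equation}\label{eq:crit}
\frac d{dt}|v|_{1/2}^2+c|v|_1^2\lesssim N^2\big(1+|v|_{1/2}^2\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $\pa_sv=J_\al/\fs$. Differentiating $Q$ in the material coordinate and using \eqref{eq:lag},
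\[
\frac{dQ}{dt}=\frac2\fs\int_\T J_\al(\Rea\omega)_\al\,d\al=-\frac\pi{\fs^2}|J|_{3/2}^2+\frac2\fs\int_\T J_\al g_\al\,d\al .
\]
The last term is $\lesssim|J|_{3/2}\|g\|_{1/2}$, and \eqref{eq:Q} follows from Lemma \ref{lem:err}.

Next, $v_t=\frac1{4\fs}(v_\al\cH J-\Lambda J)-\tilde bv_\al+g$. We use Cotlar's identity $\cH(2v_\al\Lambda v)=(\Lambda v)^2-v_\al^2$ and the relation $\int\Lambda v\,\Lambda J=\int Jv_\al^2$ to obtain
\[
\frac d{dt}\int_\T v\Lambda v=-\frac1{4\fs}\int_\T J\big(v_\al^2+(\Lambda v)^2\big)-2\int_\T\tilde b\,v_\al\Lambda v+2\int_\T g\Lambda v .
\]
In the product $v_\al\Lambda v$ only frequencies $k,l$ of the same sign interact, and for these $|kl|\le|k+l|\,|kl|^{1/2}$. Hence the second integral is $\lesssim\|\tilde b\|_1|v|_{3/4}^2\lesssim N|v|_{1/2}|v|_1$. The third is $\lesssim N|v|_1$. This proves \eqref{eq:crit}.
\end{proof}

The following estimate allows us to attain initial data with no lower bound on $J$.

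\begin{lemma}\label{lem:init}
It holds that $\|z(t)-z(0)\|_{L^\infty}+\|X(t)-X(0)\|_{L^1(ds)}\lesssim t^{1/8}$.
\end{lemma}
\begin{proof}
Since $z_t=u-bz_\al$, we have $\|z_t\|_0\lesssim N$. Interpolation with the bound on $z_\al$ gives the estimate of $z$. It then suffices to bound $\int_0^t\int|b|\,ds\,dt'$. As $\|\tilde b\|_{L^\infty}\lesssim N$, only the term $\cH J$ in $b$ needs attention. By \eqref{eq:lag} and \eqref{eq:Lam},
\[
\frac d{dt}\int_\T\log J\,ds=\frac S{32\pi}+\int_\T g\,ds,\qquad S=\iint_{\T^2}\frac{(J-J')^2}{JJ'\sin^2\frac{\al-\al'}2}\,d\al\,d\al'.
\]
Lemmas \ref{lem:theta} and \ref{lem:Jpt} give $\int_t^TS\lesssim1/t$, and so $\int_0^Tt^2S\,dt\lesssim1$. We split the integral $\cH J=\frac1{2\pi}\int(J'-J)\cot\frac{\al-\al'}2\,d\al'$ at $|\al-\al'|=t^3$ and apply the Cauchy-Schwarz inequality to the inner part:
\begin{align*}
\int_\T|\cH J|\,ds&\lesssim S^{1/2}\Big(\iint_{|\al-\al'|<t^3}\frac{J'}J\Big)^{1/2}+\|J\|_{L^\infty}\log\frac2t\\
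&\lesssim tS^{1/2}+t^{-1/2}\log\frac2t .
\end{align*}
The integral of the right-hand side over $(0,t)$ is $\lesssim t^{1/4}$.
\end{proof}

\subsection{Higher regularity}
The next lemma uses neither the energy identity nor the closedness of the curve.

\begin{lemma}\label{lem:high}
Let $(\theta,J)$ be a smooth solution of \eqref{eq:sys} with $J>0$ and
\begin{equation}\label{eq:H2}
\|\theta\|_2+\|J\|_1+\|J^{-1}\|_{L^\infty}+\|q^{-1}\|_{L^\infty}\le M .
\end{equation}
For every integer $m\ge2$, the quantities $Y_m=\|\pa_\al^{m+1}\theta\|_0^2+\|\pa_\al^mJ\|_0^2$ and $Z_m=1+|\theta_\al|_{m+3/2}^2+|J|_{m+1/2}^2$ satisfy
\[
\frac{d}{dt}Y_m+cZ_m\le C,
\]
where $c,C>0$ depend only on $m,M,\lambda$.
\end{lemma}
\begin{proof}
Put $r=m-\frac12$. We say that a quantity is of lower order if it is $\lesssim Z_m^\gamma$ for some $\gamma<\frac12$. By interpolation with \eqref{eq:H2}, the norms $\|J\|_{r+3/4}$ and $\|\theta\|_{r+2}$ are of lower order.

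We have $\|W\|_0\lesssim1$ and $\|W\|_r\lesssim\|J\|_r+\|\theta\|_{r+2}$. By \eqref{eq:P2} and Lemma \ref{lem:K} with $c=0$,
\[
\|R\|_0+\|g\|_0+\|b\|_1\lesssim1,\qquad\|R\|_r+\|g\|_r+\|b\|_r\lesssim\|J\|_r+\|\theta\|_{r+2},
\]
and $\|b\|_{m+1/2}\lesssim Z_m^{1/2}$. It follows that $\|\Ima R-b\theta_\al\|_r$ is of lower order. By \eqref{eq:P2}, so is $\|Jg\|_r\lesssim\|g\|_r+\|J\|_{r+3/4}$. The contribution of these terms to $Y_m'$ is at most $CZ_m^{1/2}$ times a quantity of lower order.

The term $\Lambda\theta_{\al\al}$ and, by \eqref{eq:CC} with $f=\pa_\al^mJ$, the term $J\Lambda\pa_\al^mJ$ produce the dissipation $c(Z_m-1)$. After an integration by parts in $\int b\,\pa_\al^{m+1}J\,\pa_\al^mJ$, all remaining terms are bounded multiples of
\[
\int_\T\pa_\al^jf_1\,\pa_\al^{m+1-j}f_2\,\pa_\al^mJ\,d\al,\qquad1\le j\le m,\quad f_1,f_2\in\{J,\cH J,b\}.
\]
We estimate each factor in $L^3\supset H^{1/6}$ and interpolate between $H^1$ and $H^{m+1/2}$. This gives the bound $CZ_m^{(4m-3)/(4m-2)}$. Young's inequality completes the proof.
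\end{proof}

\begin{proposition}\label{pro:smooth}
Under \eqref{eq:H}, for every $k$ and $0<\tau\le t\le T$,
\[
\|X_s(t)\|_{C^k}+\|J^{-1}(t)\|_{L^\infty}\le C(k,\tau,M,\lambda).
\]
\end{proposition}
\begin{proof}
Here constants may depend on $\tau$. On $[\tau/4,T]$, Lemmas \ref{lem:theta} and \ref{lem:Jpt} bound $\|\theta\|_2$, $J$ and $J^{-1}$. Hence $Q\approx|J|_1^2\lesssim|J|_{3/2}^{4/3}$, and \eqref{eq:Q} gives $Q'\le-cQ^{3/2}+CN^2$. Thus $Q$ is bounded on $[\tau/2,T]$, and \eqref{eq:H2} holds there. By interpolation, $Z_m\ge cY_m^{1+\gamma}$ for some $\gamma=\gamma(m)>0$. Lemma \ref{lem:high} therefore bounds $Y_m$ on $[\tau,T]$. Since $\al_s=J/\fs$, the bounds transfer to the material coordinate.
\end{proof}

\section{Existence and Uniqueness of Solutions up to Self-Contact}
\subsection{Existence for regular data}
\begin{proposition}\label{pro:reg}
For every $M$ there is $T_0=T_0(M,\lambda)\in(0,1]$ with the following property. Every regular string with $E\le M$ and $\beta\ge1/M$ generates a smooth solution on $[0,T_0]$, along which $\beta\ge1/(2M)$.
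\end{proposition}
\begin{proof}
We first solve \eqref{eq:sys} for a short time. We define $\fs$ by \eqref{eq:ds}. If $e^{i\theta}$ does not have mean zero, we define $z_\al/\fs$, and hence $q$, by discarding that mean. Lemma \ref{lem:K} is unaffected.

Project the data and the right-hand sides of \eqref{eq:sys} onto trigonometric polynomials of degree at most $n$, in the unknowns $(\theta-\al,J)$. The projection is self-adjoint and commutes with $\pa_\al$, so Lemma \ref{lem:high} applies to the resulting ordinary differential equations. As long as \eqref{eq:H2} holds with twice the initial constant, all $Y_m$ are bounded uniformly in $n$, and so are $\|\theta_t\|_0$ and $\|J_t\|_0$. By interpolation, this form of \eqref{eq:H2} persists for a time which depends only on the initial values of $Y_2$ and of the constant in \eqref{eq:H2}. By compactness we obtain a smooth solution of \eqref{eq:sys}.

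Let $\bar\omega$ be the mean of $\Rea\omega$. Since $e^{i\theta}\omega=u_\al/\fs$ has mean zero, \eqref{eq:sys} gives
\[
\frac d{dt}\int_\T e^{i\theta}d\al=-\bar\omega\int_\T e^{i\theta}d\al,\qquad\frac d{dt}\int_\T\frac{d\al}J=-\bar\omega\int_\T\frac{d\al}J .
\]
Thus the curve stays closed, and $\fs_t=\bar\omega\fs$. Solve $\al_t=b(\al,t)$ and $X_t=u(\al(s,t),t)$ with the given initial values. The relations $\al_s=J/\fs$ and $X_s=Je^{i\theta}$ are preserved, so $X$ solves \eqref{eq:main}.

By Proposition \ref{pro:smooth}, the solution can be continued as long as $\beta\ge1/(2M)$. By Lemma \ref{lem:theta}, this inequality holds for a time depending only on $M$ and $\lambda$.
\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{pro:uniq}
Two solutions with the same initial string coincide if, for both of them, $\log J$ stays bounded in $L^\infty\cap H^{1/2}$ as $t\to0$.
\end{proposition}
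\begin{proof}
Bi-Lipschitz changes of variable preserve $H^{1/2}$, so the hypothesis has the same meaning in both coordinates. It suffices to work on a short interval $(0,T]$ on which \eqref{eq:H} holds. We distinguish the solutions by the indices $1,2$ and denote differences by $\delta$. By \eqref{eq:crit},
\[
\cM:=N_1+N_2+\|J_1\|_1+\|J_2\|_1\in L^2(0,T).
\]
In particular $b_1,b_2\in L^2(0,T;L^\infty)$. We may therefore normalize the two arc-length coordinates so that they have the same limit at $t=0$. With the ordinary Sobolev norms of the periodic function $\delta\theta$, put
\[
Y=\|\delta\theta\|_{1}^2+\|\delta J\|_0^2,\qquad\cX=\|\delta\theta\|_{5/2}+\|\delta J\|_{1/2}+\cM Y^{1/2}.
\]
Then $Y(t)\to0$ as $t\to0$, and $|\delta\fs|\lesssim Y^{1/2}$ by \eqref{eq:ds}. Interpolation gives
\begin{gather*}
\|\delta J\|_r\le\cX^{2r}Y^{1/2-r}\quad(0\le r\le\tfrac12),\qquad\|W_i\|_{1/4}\lesssim\cM^{5/6},\\
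\|\delta\theta\|_{1+r}\le\cX^{2r/3}Y^{1/2-r/3},\qquad\|\theta_i\|_{1+r}\lesssim\cM^{2r/3}\quad(0\le r\le\tfrac32).
\end{gather*}
Hence
\[
\|\delta(\kappa^2)\|_{1/2}\lesssim\|\kappa_1+\kappa_2\|_{3/5}\|\delta\kappa\|_{3/5}\lesssim\cX^{4/5}Y^{1/10},\qquad\|\delta W\|_{1/4}\lesssim\cX^{5/6}Y^{1/12}.
\]
By \eqref{eq:P3} and Lemma \ref{lem:K}, the map $W\mapsto R$ is bounded from $H^{1/4}$ to $H^{-1/2}$, and it depends Lipschitz continuously on $(\theta-\al,\fs)\in H^1\times\mathbb R$. We deduce that
\begin{equation}\label{eq:dR}
\begin{gathered}
\|\delta R\|_{-1/2}+\|\delta g\|_{-1/2}+\|\delta\tilde b\|_{1/2}\lesssim\cX^{5/6}Y^{1/12},\\
\|\delta(\cH J/\fs)\|_{1/4}\lesssim\cX^{1/2}Y^{1/4}.
\end{gathered}
\end{equation}

By \eqref{eq:P3} and \eqref{eq:dR}, the difference of the tangent angles satisfies
\[
\Big\|\delta\theta_t+\frac{\Lambda^3\delta\theta}{4\fs_1^3}\Big\|_{-1/2}\lesssim\cX^{5/6}Y^{1/12}+\cM Y^{1/2}.
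\]
The difference of the stretching functions satisfies
\[
\delta J_t=-b_1\delta J_\al+\delta J\Rea\omega_1-\delta b\,J_{2\al}-\frac{J_2\Lambda\delta J}{4\fs_1}-\delta\Big(\frac1{4\fs}\Big)J_2\Lambda J_2+J_2\delta g .
\]
We test this equation with $\delta J$ and estimate the six terms in order.
\begin{itemize}
\item The first two contribute at most $C\|\Rea\omega_1\|_0\|\delta J\|_{L^4}^2\lesssim\cM\cX Y^{1/2}$.
\item The third contributes at most
\[
C\cM\big(\|\delta(\cH J/\fs)\|_{L^4}\|\delta J\|_{L^4}+\|\delta\tilde b\|_{L^{12}}\|\delta J\|_{L^{12/5}}\big)\lesssim\cM\cX Y^{1/2},
\]
because $H^{1/4}\subset L^4$, $H^{1/2}\subset L^{12}$ and $H^{1/12}\subset L^{12/5}$.
\item The fourth contributes at most $-c|\delta J|_{1/2}^2+C\cM\cX Y^{1/2}$, by \eqref{eq:CC}.
\item The fifth contributes at most $C\cM Y$.
\item The sixth contributes at most $C\cX^{11/6}Y^{1/12}$, because the fractional Leibniz rule gives
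\[
\|J_2\delta J\|_{1/2}\lesssim\|J_2\|_{L^\infty}\|\delta J\|_{1/2}+\|J_2\|_{3/4}\|\delta J\|_{1/4}\lesssim\cX .
\]
\end{itemize}
Adding the $H^1$ estimate of $\delta\theta$, we arrive at
\[
Y'+c\cX^2\lesssim\cX^{11/6}Y^{1/12}+\cM\cX Y^{1/2}+\cM^2Y .
\]
Hence $Y'\lesssim\cM^2Y$, and $Y\equiv0$. The inverse $s(\al,t)$ of $\al(s,t)$ is determined by $s_\al=\fs/J$, $s_t=-bs_\al$ and its initial value. So the two solutions have the same velocity $X_t$, and they coincide.
\end{proof}

\subsection{Data of finite energy}
\begin{proof}[Proof of Theorem \ref{thm:exist}]
Approximate $z_0$ in $H^2$ by smooth curves of constant speed, and $\al_0$ in $H^1$ by smooth diffeomorphisms. This gives regular strings $X_0^j\to X_0$ in $H^1$ whose energies and chord-arc constants converge. By Proposition \ref{pro:reg}, the corresponding solutions exist and satisfy \eqref{eq:H} on a common interval $[0,T_0]$. By Proposition \ref{pro:smooth} and Lemma \ref{lem:init}, a subsequence converges smoothly for $t>0$ to a family $X(t)$ of regular strings which solves \eqref{eq:main}. Moreover $E(X(t))\le E(X_0)$.

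By Lemma \ref{lem:init} and the energy bound, $X(t)\to X_0$ weakly in $H^1$ and $z(t)\to z_0$ weakly in $H^2$ as $t\to0$. Each term of \eqref{eq:E} is weakly lower semicontinuous, and their sum does not exceed its initial value. Hence each term converges, and both limits are strong. Thus $X$ is a solution.

Suppose that $\log|X_{0s}|\in L^\infty\cap H^{1/2}$. We then obtain the approximations of $\al_0$ by mollifying $\log\al_{0s}$ and adding a constant. Lemma \ref{lem:Jpt} and \eqref{eq:crit} bound $\log J$ in $L^\infty\cap H^{1/2}$ on $[0,T_0]$, uniformly in $j$. Uniqueness follows from Proposition \ref{pro:uniq}.

Finally, extend $X$ to a maximal interval $[0,T^*)$. If $T^*<\infty$ and $\beta(X(t_j))\ge c>0$ along a sequence $t_j\to T^*$, then Propositions \ref{pro:reg} and \ref{pro:uniq} extend the solution beyond $T^*$. This is a contradiction.
\end{proof}

\section{Convergence to Equilibrium Configurations}
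In this section we prove Theorem \ref{thm:dich} by the method of Simon \cite{Si}. We use the following form of the \L ojasiewicz-Simon inequality \cite[Theorem 1]{FM}: \emph{if $\mathcal F$ is real analytic near a critical point $0$ in a Hilbert space $\mathcal V$, and $\mathcal F''(0):\mathcal V\to\mathcal V^*$ is Fredholm of index zero, then
\[
|\mathcal F(\eta)-\mathcal F(0)|^\vartheta\le C\|\mathcal F'(\eta)\|_{\mathcal V^*}
\]
near $0$, for some $\vartheta\in[\frac12,1)$.}

\subsection{A lower bound of the rate of energy dissipation}
Since $\int J\,ds=2\pi\fs$, the energy splits as
\begin{equation}\label{eq:Esplit}
E(X)=\cE(\Gamma)+\frac12\int_\T(J-\fs)^2ds,\qquad\cE=B+\lambda L+\frac{L^2}{4\pi}.
\end{equation}

\begin{lemma}\label{lem:LS}
Let $X_\infty$ be a regular string with $D=0$. Then $X_\infty$ is an equilibrium. There are $\vartheta\in[\frac12,1)$ and a $C^6$ neighborhood $\mathcal U$ of $X_\infty$ such that
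\[
|E(X)-E(X_\infty)|^\vartheta+\|u\|_0\lesssim\sqrt D
\]
for all regular strings $X\in\mathcal U$ enclosing the same area as $X_\infty$. If $X_\infty$ is a circle, one can take $\vartheta=\frac12$.
\end{lemma}
\begin{proof}
Every vector field $\phi\in H^1(\T)$ on $\Gamma$ with $\int\phi\cdot\vn\,d\al=0$ extends to a compactly supported divergence-free field $\Phi$ with $\|\nabla\Phi\|_{L^2}\lesssim\|\phi\|_1$, uniformly for $X\in\mathcal U$. Testing the Stokes system with $\Phi$ gives $|\int V_\al\cdot\phi|\lesssim\sqrt D\|\phi\|_1$. So there is a constant $P$ with
\[
\|V_\al+P\fs\vn\|_{-1}\lesssim\sqrt D .
\]
A constant normal force produces no velocity. Hence \eqref{eq:u} and Lemma \ref{lem:K} give $\|u\|_0\lesssim\sqrt D$.

Now $V_\sigma=J_\sigma\vt+((\lambda+J)\kappa-\frac12\kappa^3-\kappa_{\sigma\sigma})\vn$. We take the tangential and the normal component, and recall that $\fs$ is an average of $J$. This yields
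\begin{equation}\label{eq:grad}
\|J-\fs\|_0+\big\|\kappa_{\sigma\sigma}+\tfrac12\kappa^3-(\lambda+\fs)\kappa-P\big\|_{-1}\lesssim\sqrt D .
\end{equation}
In particular, $X_\infty$ is an equilibrium.

Write the nearby curves of the same area as $z_\infty+(\eta+c(\eta))\vn_\infty$. Here $\eta\in H^2$ has mean zero, and the constant $c(\eta)$ is analytic in $\eta$ by the implicit function theorem. Let $\mathcal F(\eta)$ be the value of $\cE$ on this curve. The function $\mathcal F$ is analytic, because its integrands are polynomial in $\eta_{\al\al}$ with coefficients analytic in $\eta+c(\eta)$ and $\eta_\al$. Its Hessian at $0$ is a compact perturbation of a positive multiple of $\pa_\al^4$.

The first variation of $\cE$ for an inward normal displacement $w$ is $\int(\kappa_{\sigma\sigma}+\frac12\kappa^3-(\lambda+\fs)\kappa)w\,d\sigma$, and $\int w\,d\sigma=0$ if the area is preserved. So \eqref{eq:grad} gives $\|\mathcal F'(\eta)\|_{-2}\lesssim\sqrt D$. The \L ojasiewicz-Simon inequality, \eqref{eq:Esplit} and \eqref{eq:grad} now give the bound on the energy.

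Suppose that $X_\infty$ is a circle, necessarily of radius $\fs$. After a translation of $\Gamma$, we may assume that $\eta$ has no Fourier modes $\pm1$. On the mode $k$, the Hessian is a fixed positive multiple of
\[
(k^2-1)\Big(k^2-\frac32+(\lambda+\fs)\fs^2\Big).
\]
It is therefore coercive in $H^2$ on the modes $|k|\ge2$, and Taylor's formula gives the inequality with $\vartheta=\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dich}}
The two alternatives exclude each other. Suppose that (a) fails. Then $T^*=\infty$, and $\beta(X(t_j))\ge c>0$ along a sequence $t_j\to\infty$. By Proposition \ref{pro:reg}, $\beta$ is bounded below on intervals $[t_j,t_j+T_0]$ of fixed length. By Proposition \ref{pro:smooth}, all derivatives of $X$, and $J^{-1}$, are bounded on the second halves of these intervals. Since $\int_0^\infty D\,dt<\infty$, after passing to a subsequence we find times $\tau_j$ in these second halves and points $x_j$ such that
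\[
X(\tau_j)-x_j\to X_\infty\quad\text{in }C^\infty,
\]
where $X_\infty$ is a regular string with $D=0$. The function $e(t)=E(X(t))-E(X_\infty)$ decreases to $0$.

Take $\mathcal U$ from Lemma \ref{lem:LS}, so small that $\beta$ is bounded below on it. Let $[\tau_j,\tau_j')$ be the maximal interval on which $X(t)-x_j\in\mathcal U$. On this interval, Proposition \ref{pro:smooth} bounds all $C^k$ norms of $X_s$ uniformly in $j$. If $e$ vanishes at some time, the solution is stationary from then on. Otherwise \eqref{eq:diss} and Lemma \ref{lem:LS} give
\begin{equation}\label{eq:length}
\|X_t\|_{L^2(ds)}\lesssim\sqrt D\lesssim De^{-\vartheta}=-\frac1{1-\vartheta}\frac d{dt}e^{1-\vartheta}.
\end{equation}
Hence $\|X(t)-X(\tau_j)\|_{L^2}\lesssim e(\tau_j)^{1-\vartheta}$ on $[\tau_j,\tau_j')$. By interpolation, $X(t)-x_j$ cannot reach the boundary of $\mathcal U$ when $j$ is large, so $\tau_j'=\infty$. By \eqref{eq:length}, $X(t)$ converges in $L^2$, and hence in $C^\infty$. The limit is a translate of $X_\infty$.

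If it is a circle, then $\vartheta=\frac12$ and $e'\le-ce$. Thus \eqref{eq:length} and interpolation give exponential convergence in every $C^k$ norm. \qed

\section{The Energy Threshold for Convergence to a Circle}
We combine Theorem \ref{thm:dich} with the two lemmas of the appendix.

\subsection{Proof of Theorem \ref{thm:circle}}
By \eqref{eq:Esplit} and the isoperimetric inequality, every string of area $\fa$ satisfies
\[
E\ge\frac{I(\Gamma)}{\sqrt\fa}+2\lambda\sqrt{\pi\fa}+\fa .
\]
So \eqref{eq:thr} implies $I(\Gamma_t)\le m_*$ for all $t$. If the energy is constant, the solution is stationary. If it is not, there is $c>0$ such that $I(\Gamma_t)\le m_*-c$ from some time on, and Lemma \ref{lem:contact} excludes $\beta\to0$. In both cases alternative (b) holds. The limit is an equilibrium with $I\le m_*$, so it is a circle by Lemma \ref{lem:cut}(i). \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
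Let $h=x\sin\theta-y\cos\theta$ be the support function of a curve $z=x+iy$. In polar coordinates $h=|z|^2\varphi_\sigma$, so $h\ge0$ means that the curve is star-shaped about the origin. We call a closed $H^2$ curve \emph{doubly symmetric} if it is obtained, by reflection in the two axes, from an arc in the closed first quadrant which starts on the $x$-axis with tangent $i$ and ends on the $y$-axis with tangent $-1$. We first observe:
\begin{equation}\label{eq:star}
\text{a doubly symmetric curve with $h\ge0$ is embedded and avoids $0$.}
\end{equation}
Indeed, the arc can meet the corner of the quadrant only at one of its ends. If it ends at $0$, then $\varphi\to0$ there. Since $\varphi$ is nonnegative and nondecreasing, $\varphi\equiv0$, which contradicts the direction of the initial tangent. The other end is treated in the same way. Hence $\varphi$ is defined and nondecreasing along the whole curve, and the curve is a radial segment wherever $\varphi$ is constant. This proves \eqref{eq:star}.

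\emph{The initial string.} Place an optimal drop of area $\frac12$ in the half-plane $x>0$, symmetrically about the $x$-axis and with its cusp pointing to the left. Join it to its mirror image by a doubled segment of the axis. The result is a doubly symmetric curve with $A=1$ and $B=m_*$. It passes through $0$, so $\min h<0$ by \eqref{eq:star}. Separate its upper and lower halves by inserting two short vertical segments at the two tips, then smooth symmetrically and rescale. For each small $\fa$ we obtain a smooth, embedded, doubly symmetric curve with
\[
A=1,\qquad B\le m_*+\fa^2,\qquad L\le L_1,\qquad\min h<0,
\]
where $L_1$ is independent of $\fa$. Let $X_0$ be the even parametrization of this curve, dilated by $\sqrt\fa$.

By uniqueness, the solution keeps both symmetries. It is embedded, so its quarter arc meets the axes only at its ends, and $\Gamma_t$ stays doubly symmetric. Each rescaled curve $\Gamma_t/\sqrt\fa$ satisfies
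\begin{equation}\label{eq:resc}
B+\lambda\fa L+\frac{\fa^{3/2}L^2}{4\pi}\le\sqrt\fa\,E(X_0)\le m_*+\fa^2+\lambda\fa L_1+\frac{\fa^{3/2}L_1^2}{4\pi},
\end{equation}
and so does the rescaled limit in case (b). In particular $E(X_0)\le m/\sqrt\fa$ for small $\fa$. Also, if one of these curves has $B\ge m_*$, then \eqref{eq:resc} gives $L\le L_1+1$ and $B\le m_*+o(1)$ as $\fa\to0$.

\emph{Alternative {\rm(b)} is impossible for small $\fa$.} Suppose that it holds along a sequence $\fa_j\to0$. For each $j$ we select a curve $\Gamma^j$ as follows.

If the limit is a circle, it is centered at $0$ and has $h>0$. By continuity, some rescaled curve $\Gamma^j$ of the trajectory has $\min h=0$. Then $B(\Gamma^j)>m_*$ by Lemma \ref{lem:cut}(ii).

If the limit is not a circle, let $\Gamma^j$ be the rescaled limit. Then $B(\Gamma^j)>m_*$ by Lemma \ref{lem:cut}(i). This curve solves \eqref{eq:ode} with $\mu_j=\fa_j(\lambda+\sqrt{\fa_j}\,L(\Gamma^j)/2\pi)$, which tends to $0$ along such indices $j$. By symmetry, the center in Lemma \ref{lem:cut}(i) is the origin. Hence \eqref{eq:hmin} gives $2P_j\to m_*$ and $\min h=-\mu_j/P_j\to0$.

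In all cases the curves $\Gamma^j$ have area $1$ and bounded length, $B(\Gamma^j)\to m_*$, and $\min h\to0$. A subsequence converges, weakly in $H^2$ and strongly in $C^1$, to a doubly symmetric curve with $A=1$, $B\le m_*$ and $\min h=0$. By \eqref{eq:star}, this limit is embedded and avoids $0$. This contradicts Lemma \ref{lem:cut}(ii). \qed

\section{Remarks on Some General Cases}
The general model of \cite{Li} allows a constant spontaneous curvature $\kappa_0$ and a rest length $2\pi\fs_{op}$. Replacing $\kappa$ by $\kappa-\kappa_0$ and $|X_s|$ by $|X_s|-\fs_{op}$ in the two quadratic terms of \eqref{eq:E} changes the energy by a constant, and changes $\lambda$ into $\lambda+\frac12\kappa_0^2-\fs_{op}$. All our theorems therefore apply when this number is nonnegative.

For negative $\lambda$, the energy is still bounded below and still controls $B$ and $\int J^2ds$. Hence Theorem \ref{thm:exist} and the alternative of Theorem \ref{thm:dich} hold for every real $\lambda$, with the same proofs. The sign of $\lambda$ matters only for the exponential rate and for Section 6.

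\appendix
\section{Isoperimetric Inequalities}
The sliding argument in Step 2 below is taken from \cite[Section 3]{BH}. Comparisons of a self-touching curve with two drops appear in \cite{BH,HSW}. We include a proof of the form that we need.

\begin{lemma}\label{lem:contact}
Let $\Gamma_j$ be embedded $H^2$ curves with $B(\Gamma_j)$ and $L(\Gamma_j)$ bounded and $\beta(\Gamma_j)\to0$. Then $\liminf I(\Gamma_j)\ge m_*$.
\end{lemma}
\begin{proof}
The bound on $B$ gives $\rho>0$ such that the tangent turns by less than $\frac1{10}$ along every arc of length $2\rho$. Call two points of a curve \emph{distant} if both arcs between them have length at least $\rho$.

\emph{Step 1.} Suppose that $\Gamma_j$ has two distant points joined by a segment of length $o(1)$ whose interior lies in the enclosed domain. Short arcs around the two points are disjoint and uniformly $C^{1,1/2}$, so their tangents become parallel. Over a fixed interval they are graphs. The second graph lies on the inner side of the first, at vertical distance $o(1)$ over the center of the interval.

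Push the first graph inward by a multiple of a fixed bump function, until it first meets the rest of the curve. The multiple is $o(1)$, and the swept region lies in the enclosed domain. Let $x_0$ be the abscissa of a contact point. Multiplying the bump by $1-\epsilon(x-x_0)^2$, we arrange that this is the only contact. The new curve consists of two drops with disjoint interiors, whose areas satisfy $A_1+A_2\le A(\Gamma_j)$. Therefore
\[
B(\Gamma_j)+o(1)\ge m_0\big(A_1^{-1/2}+A_2^{-1/2}\big)\ge m_*A(\Gamma_j)^{-1/2}.
\]

\emph{Step 2.} We claim that $I(\Gamma)\ge m_*$ whenever an embedded curve $\Gamma$ has an arc along which $\theta$ decreases by $\pi$. Take a shortest such arc. After a rotation, it is a graph over an interval $[x_1,x_2]$, with vertical tangents at both ends and with the enclosed domain above it. Raise this graph by $\tau$ and reconnect it by two vertical segments.

The new curve $\Gamma^\tau$ is embedded for small $\tau$. It has the same bending energy as $\Gamma$, and its area is $A(\Gamma)-\tau(x_2-x_1)$. So there is a first $\tau_*<\infty$ at which the raised graph meets the rest of the curve. For $\tau<\tau_*$, the two points which are about to meet are joined by a vertical segment of length $\tau_*-\tau$ inside $\Gamma^\tau$. They are distant for $\tau$ near $\tau_*$, because short arcs are graphs. Step 1, applied as $\tau\to\tau_*$, proves the claim.

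\emph{Step 3.} Since $\beta(\Gamma_j)\to0$, the least distance between distant points of $\Gamma_j$ tends to $0$. For large $j$, a chord realizing this distance is normal to the curve at both ends. Its interior does not meet the curve, by minimality and the choice of $\rho$. If the chord lies inside the curve, Step 1 applies. Otherwise the chord and one of the two arcs bound a region outside $\Gamma_j$ with two right angles. By the theorem of turning tangents, $\theta$ decreases by $\pi$ along that arc, and Step 2 applies.
\end{proof}

The second lemma extracts a drop from a curve by inserting a straight segment. The support function $h$ and doubly symmetric curves were defined in Section 6.2. Recall that $A=\frac12\int h\,d\sigma$.

\begin{lemma}\label{lem:cut}
Let $\Gamma$ be an embedded $H^2$ curve. Then $I(\Gamma)>m_*$ in each of the following cases.
\begin{itemize}
\item[(i)] $\Gamma$ is smooth, is not a circle, and satisfies
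\begin{equation}\label{eq:ode}
\kappa_{\sigma\sigma}+\tfrac12\kappa^3-\mu\kappa=P
\end{equation}
with constants $\mu\ge0$ and $P$. In this case $P>0$. Moreover, for a unique choice of the origin, $\kappa-\frac P2|z|^2$ is constant, and then
\begin{equation}\label{eq:hmin}
\min h=-\mu/P,\qquad2PA=B-\mu L .
\end{equation}
\item[(ii)] $\Gamma$ is doubly symmetric, avoids $0$, and satisfies $\min h=0$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: the construction.} Write $z_1\wedge z_2=\Ima(\bar z_1z_2)$, so that $h=z\wedge\vt$. In both cases we shall show that $\Gamma$ consists of $2n$ congruent copies, under linear isometries, of an arc $\gamma$, where $n\ge2$. The arc starts on the positive $x$-axis with $\theta=\frac\pi2$, and afterwards lies in $\{y>0\}$. We shall find points $p_1$ and $p_2$ on $\gamma$, in this order, with the following properties, where $\vt_1$ is the tangent at $p_1$:
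\begin{itemize}
\item[(C1)] $\theta(p_1)=\pi+\psi$ with $0<\psi<\frac\pi2$, and $h(p_1)\le0$;
\item[(C2)] $\theta(p_2)=\pi$, the arc $[p_1,p_2)$ lies strictly higher than $p_2$, and $\vt_1\wedge(p_2-p_1)<0$;
\item[(C3)] $h\ge0$ on the part of $\gamma$ after $p_2$.
\end{itemize}
Put $d=y(p_2)/\sin\psi>0$. Let $\gamma'$ consist of the part of $\gamma$ up to $p_1$, the segment from $p_1$ to $p_1+d\vt_1$, and the arc $[p_1,p_2]$ translated by $d\vt_1$. Then $\gamma'$ ends on the $x$-axis with $\theta=\pi$, and it lies in $\{y>0\}$ between its ends. We shall also check that it is simple. Together with its mirror image it then forms a drop, whose bending energy is at most $B(\Gamma)/n$. The area of this drop is
\[
\int_{\gamma'}h\,d\sigma=\int_{\gamma\text{ up to }p_2}h\,d\sigma+d\,h(p_1)+d\,\vt_1\wedge(p_2-p_1)<\int_\gamma h\,d\sigma=\frac{A(\Gamma)}n .
\]
Hence $I(\Gamma)>n^{3/2}m_0\ge m_*$.

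\emph{Step 2: case {\rm(i)}.} The curvature is a nonconstant periodic solution of \eqref{eq:ode}. It is even about each of its critical points, and it oscillates monotonically between its extreme values $\kappa_-<\kappa_+$. If $\Gamma$ carries $n$ periods, then $n\ge2$ by the four-vertex theorem, and $\theta$ increases by $\pi/n$ over a half period. With $\Sigma=\kappa_++\kappa_-$, the first integral of \eqref{eq:ode} is
\[
\kappa_\sigma^2=\tfrac14(\kappa_+-\kappa)(\kappa-\kappa_-)\big(\kappa^2+\Sigma\kappa+\Sigma^2-\kappa_+\kappa_--4\mu\big).
\]
If $\kappa_-\ge0$, the last factor is at most $3\Sigma^2$, and then
\[
\frac\pi n=\int_{\kappa_-}^{\kappa_+}\frac{\kappa\,d\kappa}{|\kappa_\sigma|}\ge\frac2{\sqrt3\,\Sigma}\int_{\kappa_-}^{\kappa_+}\frac{\kappa\,d\kappa}{\sqrt{(\kappa_+-\kappa)(\kappa-\kappa_-)}}=\frac\pi{\sqrt3}.
\]
This contradicts $n\geq2$. Hence $\kappa_-<0$.

Equation \eqref{eq:ode} says that $e^{i\theta}(\mu-\frac12\kappa^2-i\kappa_\sigma)+iPz$ is constant. Multiplying by $e^{-i\theta}$ and integrating the imaginary part, we see that $\kappa-\frac P2|z|^2$ is an affine function of $z$. If $P\le0$, then $\kappa$ is a concave function of $z$. Its minimum is then attained at an extreme point of the convex hull of $\Gamma$, where $\kappa\ge0$. This is impossible, so $P>0$. We now choose the origin so that the constant vanishes. Then
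\[
\kappa_\sigma=P\,z\cdot\vt,\qquad Ph=\tfrac12\kappa^2-\mu .
\]
The origin is unique because $\Gamma$ does not lie on a line. Since $\kappa$ vanishes somewhere, \eqref{eq:hmin} follows.

Let $\gamma$ be a half period which starts at a maximum point of $\kappa$, and hence of $|z|$. Rotate so that this point lies on the positive $x$-axis. The curve is symmetric about its normal lines at the ends of $\gamma$. These are the lines through $0$ with angles $0$ and $\pi/n$. An interior point of $\gamma$ on one of these lines would be a double point of $\Gamma$. So the interior of $\gamma$ lies in the sector $0<\varphi<\pi/n$. The final point is not $0$, because $\Gamma$ is embedded and invariant under the rotation by $2\pi/n$.

Let $p_1$ be the zero of $\kappa$ on $\gamma$. The angle $\theta$ increases from $\frac\pi2$ to $\theta(p_1)=\pi+\psi$, and then decreases to $\frac\pi2+\frac\pi n\le\pi$. If $\psi\ge\frac\pi2$, then the first point with $\theta=\frac{3\pi}2$ has height
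\[
y=\int_{\pi/2}^{3\pi/2}\frac{\sin\theta}\kappa\,d\theta<0,
\]
because $\kappa$ is decreasing. This is impossible, so $|\psi|<\frac\pi2$. At $p_1$ we have $y\cos\psi-x\sin\psi=h=-\mu/P\le0$, which forces $\psi>0$. This is (C1).

Let $p_2$ be the point after $p_1$ where $\theta=\pi$. On the arc $(p_1,p_2)$ we have $\pi<\theta<\pi+\psi$, which gives (C2). After $p_2$ we have $\frac\pi2<\theta\le\pi$ and $x,y\ge0$, which gives (C3). Finally, $x$ is strictly decreasing along $\gamma'$, so $\gamma'$ is simple.

\emph{Step 3: case {\rm(ii)}.} Here $n=2$ and $\gamma$ is the arc in the first quadrant. Along $\gamma$, the polar angle $\varphi$ is nondecreasing and $0\le\theta-\varphi\le\pi$. Also $h>0$ at both ends. Let $p_1$ be a point where $h=0$, so that the tangent there is radial. After reflecting in the diagonal and reversing the orientation if necessary, we may assume that it points toward $0$. Then (C1) holds with $\psi=\varphi(p_1)$.

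Let $p_2$ be the first point at which $y$ attains its minimum over the part of $\gamma$ after $p_1$. The tangent there is horizontal, so $\theta(p_2)=\pi$. We have $\varphi(p_2)>\psi$, since otherwise the arc $[p_1,p_2]$ would be radial. Hence
\[
\vt_1\wedge(p_2-p_1)=-|p_2|\sin(\varphi(p_2)-\psi)<0 .
\]
This is (C2), and (C3) holds by assumption.

The points of $\gamma$ on the line through $0$ and $p_1$ form a single segment, possibly reduced to $p_1$, which is traversed toward $0$. The earlier points lie strictly on one side of this line, and the later points lie strictly on the other. The construction only lengthens this segment and translates the later points parallel to the line. So $\gamma'$ is simple.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} D. Bucur, A. Henrot, {\it A new isoperimetric inequality for elasticae}. J. Eur. Math. Soc. 19 (2017), 3355--3376.
\bibitem{CS} S. Cameron, R. M. Strain, {\it Critical local well-posedness for the fully nonlinear Peskin problem}. Comm. Pure Appl. Math. 77 (2024).
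\bibitem{CHN} K. Chen, R. Hu, Q.-H. Nguyen, {\it Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics}. arXiv:2604.10682.
\bibitem{CN} K. Chen, Q.-H. Nguyen, {\it The Peskin problem with $\dot B^1_{\infty,\infty}$ initial data}. arXiv:2107.13854.
\bibitem{CC} A. C\'ordoba, D. C\'ordoba, {\it A maximum principle applied to quasi-geostrophic equations}. Comm. Math. Phys. 249 (2004), 511--528.
\bibitem{FM} P. M. N. Feehan, M. Maridakis, {\it \L ojasiewicz-Simon gradient inequalities for analytic and Morse-Bott functions on Banach spaces}. J. Reine Angew. Math. 765 (2020), 35--67.
\bibitem{FKN} V. Ferone, B. Kawohl, C. Nitsch, {\it The elastica problem under area constraint}. Math. Ann. 365 (2016), 987--1015.
\bibitem{GH} E. Garc\'ia-Ju\'arez, S. V. Haziot, {\it Critical well-posedness for the 2D Peskin problem with general tension}. arXiv:2311.10157.
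\bibitem{GKM} E. Garc\'ia-Ju\'arez, P.-C. Kuo, Y. Mori, {\it The immersed inextensible interface problem in 2D Stokes flow}. arXiv:2405.02446.
\bibitem{GMS} E. Garc\'ia-Ju\'arez, Y. Mori, R. M. Strain, {\it The Peskin problem with viscosity contrast}. arXiv:2009.03360.
\bibitem{GrH} C. Grandmont, M. Hillairet, {\it Existence of global strong solutions to a beam-fluid interaction system}. Arch. Ration. Mech. Anal. 220 (2016), 1283--1333.
\bibitem{HSW} F. Hauser, C. Scharrer, A. West, {\it Existence and convergence of the area-constrained elastic flow}. arXiv:2606.30301.
\bibitem{HLS} T. Y. Hou, J. Lowengrub, M. Shelley, {\it Removing the stiffness from interfacial flows with surface tension}. J. Comput. Phys. 114 (1994), 312--338.
\bibitem{Li} H. Li, {\it Stability of the Stokes immersed boundary problem with bending and stretching energy}. J. Funct. Anal. 281 (2021); arXiv:2005.12036.
\bibitem{LT} F. Lin, J. Tong, {\it Solvability of the Stokes immersed boundary problem in two dimensions}. Comm. Pure Appl. Math. 72 (2019), 159--226.
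\bibitem{Liu} Y. Liu, {\it Global strong solutions without contact for a viscous fluid interacting with a purely elastic beam}. arXiv:2610.22090.
\bibitem{MRS} Y. Mori, A. Rodenberg, D. Spirn, {\it Well-posedness and global behavior of the Peskin problem of an immersed elastic filament in Stokes flow}. Comm. Pure Appl. Math. 72 (2019), 887--980.
\bibitem{Oh} L. Ohm, {\it A nonlocal curve evolution for an immersed elastic filament: global existence and convergence to resistive force theory}. arXiv:2604.09496.
\bibitem{Pe} C. S. Peskin, {\it Flow patterns around heart valves: a numerical method}. J. Comput. Phys. 10 (1972), 252--271.
\bibitem{Si} L. Simon, {\it Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}. Ann. of Math. 118 (1983), 525--571.
\bibitem{To} J. Tong, {\it Global solutions to the tangential Peskin problem in 2-D}. Nonlinearity 37 (2024); arXiv:2205.14723.
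\bibitem{TW} J. Tong, D. Wei, {\it Geometric properties of the 2-D Peskin problem}. Ann. PDE 10 (2024).
\end{thebibliography}
\end{document}
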